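\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\smallskip\noindent{\it Proof.}\hskip\labelsep}
                      {\hfill$\Box$\par\medskip}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\M{\mathbb{M}}
\def\cP{\mathcal{P}}
\def\vp{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A short proof of the classification of doubly periodic minimal tori
with parallel ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\sc Abstract.} {\footnotesize P\'erez, Rodr\'\i guez and Traizet
proved that the examples of Karcher, Meeks and Rosenberg and their finite
coverings are the only properly embedded doubly periodic minimal surfaces with
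genus one in the quotient and parallel ends. We derive this theorem from the
maximum principle, applied to a function of two points at the same height. The
argument shows that an exponential map takes every level curve of such a
surface to a round circle, and this determines the Weierstrass data.}

\section{Introduction}

The first embedded doubly periodic minimal tori with parallel ends were found by
Karcher~\cite{ka1,ka2} in 1988. A year later, Meeks and Rosenberg~\cite{mr}
obtained examples by another method, as part of their general study of doubly
periodic minimal surfaces. All these tori belong to a $3$-parameter family of
four-ended surfaces $M_{\theta,\alpha,\beta}$, described in~\cite{prt,rod} and
recalled in Section~\ref{secstandard}. Following~\cite{prt}, we use the name
{\it standard examples} for the $M_{\theta,\alpha,\beta}$ and their finite
coverings, considered up to similarities of $\R^3$. In 2005, P\'erez,
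Rodr\'\i guez and Traizet~\cite{prt} proved that there are no others. Our purpose
is to give a short proof of their result.

\begin{theorem}\label{thm1}
Every properly embedded doubly periodic minimal surface whose quotient has genus
one and parallel ends is a standard example.
\end{theorem}

\begin{remark}
As in~\cite{prt}, quotient surfaces are understood to be orientable. Nothing is
assumed about the number of ends or about symmetries.
\end{remark}

The proof in~\cite{prt}, which is the only one we know of, is a continuity method
modeled on the work of Meeks, P\'erez and Ros~\cite{mpr1} on the Riemann minimal
examples. It requires curvature estimates, an openness theorem, local uniqueness
near two boundary points of the moduli space, and a list of all possible limit
surfaces. That list rests in turn on several classification theorems, among them
those of~\cite{lr,mpr1,pt}.

We work instead with a single surface $M$, which is never deformed. Place $M$ so
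that its ends are horizontal with period $(0,\pi,0)$, and let
$W=e^{2(x_1+ix_2)}$. The proof has three steps.
\begin{itemize}
\item {\it Compactification:} $W$ extends across the ends, and it maps each
horizontal section of $M$ to a smooth Jordan curve in the Riemann sphere. This is
the only step that uses embeddedness.
\item {\it Maximum principle:} Two points of such a curve determine an angle
$\psi$, which measures the failure of the curve to be a circle. On the compact
space of pairs of points at equal height, $\psi$ satisfies two equations
$\Delta_\pm\psi=\mp\rho_\pm\sin\psi$ with $\rho_\pm\geq0$, where $\Delta_\pm$ are
the Laplacians of two families of planes. Whatever the sign of $\sin\psi$ at a
nonzero extremum, one of the two equations rules that extremum out. Hence
$\psi=0$.
\item {\it Integration:} The vanishing of $\psi$ gives a first order differential
equation for the Gauss map, whose solutions are the Gauss maps of the standard
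examples.
\end{itemize}

Several ingredients come from earlier work. The plan of proving that level curves
are circles goes back to Shiffman~\cite{sh}, and his Jacobi function is central to
the classification of minimal planar domains by Meeks, P\'erez and
Ros~\cite{mpr2}. Our $\psi$ can be viewed as a two-point version of that function
(Remark~\ref{remshiffman}). For a single curve, $\psi$ is a signed form of the
conformal angle of Doyle and Schramm, which Langevin and O'Hara~\cite{lo,oh}
identified with the argument of an infinitesimal cross ratio. We make it real
valued in the way Hopf~\cite{ho} treated the secant angle of a Jordan curve.
Exploiting embeddedness through a maximum principle for a function of two points
is an idea familiar from Huisken~\cite{hu}, Andrews~\cite{an} and
Brendle~\cite{br}. Moving the two points in a parallel or in a mirror fashion is
akin to the coupling of Brownian motions, which Neel~\cite{ne} applied to minimal
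surfaces. What seems to be new is the use of $W$, together with the pair of
equations for $\psi$.

Section~\ref{secprelim} states the background we use and carries out the
compactification. In Section~\ref{secstandard} we recognize the standard examples
from a differential equation. The angle $\psi$ and its equations are the subject
of Section~\ref{secangle}, and its vanishing that of Section~\ref{secmax}.
Theorem~\ref{thm1} is proved in Section~\ref{secproof}.

\section{Preliminaries.}\label{secprelim}

Let $\widetilde M\subset\R^3$ be a connected, nonflat, properly embedded minimal
surface, invariant by a rank $2$ lattice $\cP$, and let $M=\widetilde M/\cP$ be
orientable. We denote by $N$ its unit normal, by $g$ the stereographic projection
of $N$, and by $dh$ the height differential. Thus $M$ is parametrized by
$\re\int\Phi$, where
\[
\Phi=\Big(\tfrac12(g^{-1}-g),\ \tfrac i2(g^{-1}+g),\ 1\Big)\,dh .
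\]
We will use two general facts.
\begin{description}
\item[Structure of the ends.] If $M$ has finite genus, then it has finitely many
ends (Meeks~\cite{me}, see also~\cite[Section~2]{prt}). In that case, by Meeks and
Rosenberg~\cite{mr}, $M$ is conformally a compact Riemann surface $\M$ minus a
finite nonempty set, $g$ and $\Phi$ extend meromorphically to $\M$, and $\Phi$ has
a simple pole at each puncture. Each end is asymptotic to a flat annulus
orthogonal to the limit of $N$.
\item[Strong maximum principle] \cite[Theorem~3.5]{gt}. Let
$L=\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i-\rho$ have continuous
coefficients on a connected open set, with $(a_{ij})$ positive definite and
$\rho\geq0$. If a $C^2$ function $u\leq0$ satisfies $Lu\geq0$ and vanishes at one
point, then $u\equiv0$.
\end{description}

From now on $M$ satisfies the hypotheses of Theorem~\ref{thm1}, and its ends are
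horizontal. At each puncture $g$ equals $0$ or $\infty$, while $g\,dh$ and
$g^{-1}dh$ have at most simple poles. Hence $dh$ is a nonzero holomorphic
differential on the torus $\M$, and we can write
\[
\M=\C/\Lambda,\qquad dh=dz,\qquad z=x+iy,\qquad x_3=x .
\]
It follows that $g$ is an elliptic function whose zeros and poles are simple and
lie exactly over the punctures. Let $E\subset\C$ be the set of these zeros and
poles. The horizontal coordinate $w=x_1+ix_2$ satisfies
\begin{equation}\label{eqdw}
2\,dw=\overline{g^{-1}dz}-g\,dz .
\end{equation}

All periods of $\re\Phi$ belong to $\cP$. The period around a puncture is
horizontal and nonzero, and some period is not horizontal because
$\Lambda\not\subset i\R$. Therefore the horizontal vectors of $\cP$ are the
multiples of one vector $H\neq0$, and the third components of the vectors of $\cP$
form a discrete subgroup of $\R$. This subgroup contains $\re\Lambda$, so
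$\Lambda\cap i\R=i\ell\Z$ for some $\ell>0$. After a rotation about the $x_3$-axis
and a homothety, we may assume that $H=(0,\pi,0)$. Then
\[
W=e^{2w}:\C-E\longrightarrow\C^*
\]
is single valued and has period $i\ell$. By~(\ref{eqdw}), the quotient
$W(z+\tau)/W(z)$ is constant for each $\tau\in\Lambda$. The pair $(W,x_3)$
identifies $\R^3/\Z H$ with $\C^*\times\R$, so the embeddedness of $M$ gives, for
$z_1,z_2\in\C-E$,
\begin{equation}\label{eqemb}
\re z_1=\re z_2\ \mbox{ and }\ W(z_1)=W(z_2)
\quad\Longrightarrow\quad z_1-z_2\in i\ell\Z .
\end{equation}
Away from $E$ we write locally $g=e^{\omega+i\vp}$, with $\omega,\vp$ real
harmonic functions. A dot will denote $\partial/\partial y$. Identifying $\R^3$
with $\C\times\R$, we get from~(\ref{eqdw}) and the definition of $g$
\begin{equation}\label{eqframe}
\frac{\partial w}{\partial x}=-e^{i\vp}\sinh\omega,\qquad
\dot w=-ie^{i\vp}\cosh\omega,\qquad
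N=\frac{(e^{i\vp},\,\sinh\omega)}{\cosh\omega}.
\end{equation}

\begin{proposition}\label{propjordan}
$W$ extends to a smooth map $\C\to\overline\C$ with the following properties.
\begin{description}
\item[{\it 1.}] For every $x\in\R$, the curve $y\mapsto W(x+iy)$ is a smooth
embedding of $\R/\ell\Z$ in $\overline\C$.
\item[{\it 2.}] If $0<c<\ell$, then $ic$ is not a period of $g$.
\end{description}
\end{proposition}

\begin{proof}
Fix $e\in E$. Let $r\neq0$ be the residue at $e$ of $g\,dz$ if $e$ is a pole, and
of $g^{-1}dz$ if $e$ is a zero. Integrating~(\ref{eqdw}) and using that $W$ is
single valued, we see that $r$ is an integer and that, near $e$,
\begin{equation}\label{eqend}
W=(z-e)^{-r}F\quad\mbox{(pole)},\qquad\qquad
W=(\bar z-\bar e)^{r}F\quad\mbox{(zero)},
\end{equation}
where $F$ is smooth and nowhere zero. So $W$ extends smoothly, with
$W(e)\in\{0,\infty\}$. Let $\zeta$ be the one of $W,1/W$ that vanishes at $e$, and
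put $n=|r|$. By~(\ref{eqend}), $\zeta=\sigma^n$ for a smooth local coordinate
$\sigma$ centered at $e$. View the height $x$ as a function of $\sigma$. The
function $x(e^{2\pi i/n}\sigma)-x(\sigma)$ has mean zero on each small circle
$|\sigma|=\varepsilon$, so it vanishes at some point of that circle. If $n\geq2$,
this contradicts~(\ref{eqemb}). Thus $n=1$, and $\zeta$ is itself a local
coordinate at $e$. Together with~(\ref{eqframe}), this shows that the curves in
item~{\it 1} are immersed.

Since $W^{-1}(\{0,\infty\})=E$, by~(\ref{eqemb}) such a curve can fail to be
injective only if there are $e_1,e_2\in E$ with $\re e_1=\re e_2$,
$W(e_1)=W(e_2)$ and $e_1-e_2\notin i\ell\Z$. The two corresponding ends are then
graphs $x_3=f_j(\zeta)$, where $f_1,f_2$ are smooth on a disk centered at
$\zeta=0$ and $f_1(0)=f_2(0)$. By~(\ref{eqemb}), $f_1-f_2$ has no other zero on a
small such disk, so we may assume $f_1-f_2\leq0$. In the conformal coordinate
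$\zeta=e^{\pm2w}$, the minimal graph equation reads
\[
\operatorname{div}\frac{\nabla f}{\sqrt{1+4|\zeta|^2|\nabla f|^2}}=0 .
\]
This equation is smooth and elliptic also at $\zeta=0$, where it holds by
continuity. Hence $f_1-f_2$ solves a linear elliptic equation without zeroth order
term, and the strong maximum principle gives $f_1\equiv f_2$. This contradiction
proves item~{\it 1}.

Finally, let $ic$ be a period of $g$ with $c\in\R$, and let $e$ be a pole of $g$.
Then $e+ic$ is a pole with the same residue, so $W(e+ic)=W(e)$ by~(\ref{eqend}).
By item~{\it 1}, $c\in\ell\Z$.
\end{proof}

\section{Standard examples.}\label{secstandard}

We recall the definition given in~\cite[Section~3]{prt}. For
$\theta\in(0,\frac\pi2)$, put $\lambda=\cot\frac\theta2>1$ and consider the torus
\[
\Sigma_\theta=\big\{(\xi,\eta)\ \big|\
\eta^2=(\xi^2+\lambda^2)(\xi^2+\lambda^{-2})\big\}.
\]
For $\alpha,\beta\in[0,\frac\pi2]$, let $R_{\alpha,\beta}$ be the rotation by
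angle $\beta$ about the $x_1$-axis followed by the rotation by angle $\alpha$
about the $x_2$-axis. The vectors $R_{\alpha,\beta}^{-1}(0,0,1)$ fill a closed
octant $O$ of the unit sphere. Given a rotation $R$, let $m_R$ be the M\"obius
transformation that corresponds to it by stereographic projection. Then
$M_{\theta,\alpha,\beta}$ is the surface with Weierstrass data
\[
g=m_{R_{\alpha,\beta}}(\xi),\qquad dh=\mu\,\frac{d\xi}{\eta}
\qquad\mbox{on }\Sigma_\theta ,
\]
where $\mu>0$ only fixes the scale. One excludes $(\alpha,\beta)=(0,\theta)$, for
which $g$ has a double pole.

\begin{lemma}\label{lemstandard}
Suppose that there are $a\in\C$ and $c\in\R$ such that the Gauss map of $M$
satisfies
\begin{equation}\label{eqode}
(g')^2=g^4-\bar a\,g^3+c\,g^2+a\,g+1 .
\end{equation}
Then $M$ is a standard example.
\end{lemma}

\begin{proof}
Let $\nu(g)=\big(\frac12(1-g^2),\frac i2(1+g^2),g\big)$. For every rotation $R$,
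\begin{equation}\label{eqequiv}
\nu(m_R(\xi))=m_R'(\xi)\,R\,\nu(\xi).
\end{equation}
(Indeed, $\Phi$ is the product of $\nu(g)/dg$ and the Hopf differential
$dg\,dh/g$, and rotating a minimal surface does not change its Hopf differential.)
Equation~(\ref{eqode}) says that $(g')^2=Q(\nu(g))$, where $Q$ is the real
quadratic form
\[
Q(v)=2v_1^2-2v_2^2+c\,v_3^2+2(\re a)\,v_1v_3+2(\im a)\,v_2v_3 .
\]
Choose an orthogonal matrix $R$ such that
$Q(Rv)=q_1v_1^2+q_2v_2^2+q_3v_3^2$ with $q_2\leq q_1\leq q_3$. Changing the signs
of its columns, we arrange that its third row lies in $O$. If $\det R=-1$, we
reflect $M$ in the plane $x_2=0$. This replaces $g(z)$ by $\overline{g(\bar z)}$
and $a$ by $\bar a$, so it changes the sign of the second row of $R$. We may
therefore assume that $R$ is a rotation with $R^{-1}(0,0,1)\in O$. This means that
$R$ is some $R_{\alpha,\beta}$ followed by a rotation about the $x_3$-axis.

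By~(\ref{eqequiv}), the nonconstant elliptic function $\xi=m_R^{-1}(g)$ satisfies
\[
(\xi')^2=Q(R\,\nu(\xi))
=\frac{q_1-q_2}{4}\,(\xi^2+1)^2+(q_3-q_1)\,\xi^2 .
\]
If $q_1=q_2$ or $q_1=q_3$, then $\xi'$ is a constant multiple of $\xi$ or of
$\xi^2+1$, which is impossible for a nonconstant elliptic function. Hence
$q_2<q_1<q_3$, and the equation takes the form
\[
\mu^2(\xi')^2=(\xi^2+\lambda^2)(\xi^2+\lambda^{-2}),\qquad \mu>0,\quad\lambda>1 .
\]
Write $\lambda=\cot\frac\theta2$. The holomorphic map $z\mapsto(\xi,\mu\xi')$ from
$\M$ to $\Sigma_\theta$ pulls back $\mu\,d\xi/\eta$ to $dz$, so it is a finite
unbranched covering. It pulls back $m_{R_{\alpha,\beta}}(\xi)$ to $g$, up to a
constant factor of modulus one that amounts to rotating $M$ about the $x_3$-axis.
Moreover $(\alpha,\beta)\neq(0,\theta)$, because the poles of $g$ are simple. Thus,
after a rigid motion, $\widetilde M$ is the lift of $M_{\theta,\alpha,\beta}$ to
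$\R^3$. As $\widetilde M$ is connected, $\cP$ is generated by the periods of $M$,
and these are periods of $M_{\theta,\alpha,\beta}$. So $M$ is a finite covering of
$M_{\theta,\alpha,\beta}$.
\end{proof}

\section{The conformal angle.}\label{secangle}

We describe pairs of points at the same height by $(x,y_1,y_2)\in\R^3$, setting
$z_j=x+iy_j$. A subscript $j=1,2$ on a function of $z$ indicates its value at
$z_j$. On the open set $U=\{y_1-y_2\notin\ell\Z\}$ we define
\[
\Omega=\frac{\dot W_1\,\dot W_2}{(W_1-W_2)^2}.
\]
This expression does not change when $W$ is composed with a M\"obius
transformation, so it also makes sense where $W_1$ or $W_2$ is $\infty$. By
Proposition~\ref{propjordan}, $\Omega$ is a smooth function from $U$ to $\C^*$.

\begin{lemma}\label{lemangle}
There is a smooth function $\psi:\R^3\to\R$ such that $\Omega=|\Omega|e^{i\psi}$
on $U$ and $\psi=0$ on $\R^3-U$. It is $\ell$-periodic in $y_1$ and in $y_2$, and
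it attains its maximum and its minimum.
\end{lemma}

\begin{proof}
Near a point of the plane $\Pi=\{y_1=y_2\}$ we may assume, by M\"obius invariance,
that $W$ is finite. Then $(W_1-W_2)/(y_1-y_2)$ extends smoothly across $\Pi$ with
value $\dot W\neq0$. Hence $(y_1-y_2)^2\Omega$ extends smoothly with value $1$. By
periodicity, $\Omega/|\Omega|$ extends to a smooth map from $\R^3$ to the unit
circle, equal to $1$ on $\R^3-U$. Let $\psi$ be its real argument, normalized so
that $\psi=0$ on $\Pi$.

Any transformation of $\R^3$ in the list below leaves $\Omega$ invariant, so it
changes $\psi$ by an additive constant:
\[
y_1\leftrightarrow y_2,\qquad
(z_1,z_2)\mapsto(z_1+\tau,z_2+\tau)\ \ (\tau\in\Lambda),\qquad
y_j\mapsto y_j+\ell\ \ (j=1,2).
\]
The first two preserve $\Pi$, so their constants are zero. Let $k_j$ be the
constant for $y_j\mapsto y_j+\ell$. The symmetry of $\psi$ in $y_1,y_2$ gives
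$k_1=k_2$, and its invariance for $\tau=i\ell$ gives $k_1+k_2=0$. Thus
$k_1=k_2=0$. In particular $\psi=0$ on $\R^3-U$. Taking $\tau\notin i\R$, we see
that $\psi$ is invariant by three independent translations, so it attains its
extrema.
\end{proof}

Minimality enters through the next lemma. Consider the operators
\[
\Delta_\pm=\partial_x^2+(\partial_{y_1}\pm\partial_{y_2})^2 .
\]
For any $p\in\R^3$, $\Delta_\pm$ is the Laplacian in the coordinates $(t,s)$ of
the plane $\{p+(t,s,\pm s)\}$.

\begin{lemma}\label{lempde}
On $U$ we have
\begin{align}
\Delta_+\psi&=-2\,|N_1-N_2|^2\,|\Omega|\,\sin\psi ,\label{eqplus}\\
\Delta_-\psi&=\phantom{-}2\,|N_1+N_2|^2\,|\Omega|\,\sin\psi .\label{eqminus}
\end{align}
\end{lemma}

\begin{proof}
All the terms are continuous on $U$, so we may assume that $z_1,z_2\notin E$.
Choose local branches of $w$ and $\vp$, and let $D=w_1-w_2$. From $W=e^{2w}$
and~(\ref{eqframe}),
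\[
\Omega=\frac{\dot w_1\dot w_2}{\sinh^2D},\qquad
\dot w_1\dot w_2=-e^{i(\vp_1+\vp_2)}\cosh\omega_1\cosh\omega_2 .
\]
Hence, locally and up to an additive constant,
\[
\psi=\vp_1+\vp_2-2\im\log\sinh D .
\]
On functions of $z_1$ alone, or of $z_2$ alone, both operators $\Delta_\pm$ act as
the usual Laplacian. As $\vp$ and $w$ are harmonic,
$\Delta_\pm\vp_j=\Delta_\pm D=0$. Since $(\log\sinh)''=-1/\sinh^2$, the chain rule
gives
\[
\Delta_\pm\psi=2\im\frac{(\partial_xD)^2+(\dot w_1\mp\dot w_2)^2}{\sinh^2D}.
\]
By~(\ref{eqframe}), the numerator equals
\begin{align*}
&-e^{2i\vp_1}-e^{2i\vp_2}-2e^{i(\vp_1+\vp_2)}\sinh\omega_1\sinh\omega_2
 \mp2\dot w_1\dot w_2\\
&\qquad=-2e^{i(\vp_1+\vp_2)}
 \big(\cos(\vp_1-\vp_2)+\sinh\omega_1\sinh\omega_2\big)\mp2\dot w_1\dot w_2\\
&\qquad=2\dot w_1\dot w_2\big(\langle N_1,N_2\rangle\mp1\big).
\end{align*}
Therefore $\Delta_\pm\psi=4(\langle N_1,N_2\rangle\mp1)\im\Omega$, which is the
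assertion.
\end{proof}

\section{The maximum principle.}\label{secmax}

\begin{proposition}\label{propzero}
The function $\psi$ vanishes identically.
\end{proposition}

\begin{proof}
Otherwise one of the functions $u=\pm\psi$ has a maximum $b>0$. By
Lemma~\ref{lemangle}, it is attained at a point $p$ of the slab
$S=\{0<y_2-y_1<\ell\}\subset U$, and $u=0$ on $\partial S$. Note that $u$ also
satisfies~(\ref{eqplus}) and~(\ref{eqminus}).

{\bf Suppose that $\sin b\geq0$.} We restrict $u$ to the strip
$S\cap\{p+(t,s,-s)\}$. The function $\rho=2|N_1+N_2|^2|\Omega|$ is continuous and
nonnegative there. Using~(\ref{eqminus}) and $u\leq b$, we get
\[
\Delta_-(u-b)=\rho\sin u\geq\rho\,(\sin u-\sin b)\geq\rho\,(u-b).
\]
By the strong maximum principle, $u\equiv b$ on the strip. This is impossible,
since $u$ is continuous and vanishes on the boundary of the strip.

{\bf Suppose that $\sin b<0$.} Now we restrict $u$ to the plane $\{p+(t,s,s)\}$,
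on which $y_2-y_1$ is a constant $c\in(0,\ell)$. On a small disk about $p$ in this
plane we have $\sin u<0$, so $u$ is subharmonic there by~(\ref{eqplus}). Having an
interior maximum, $u$ is constant on the disk, and then~(\ref{eqplus}) forces
$N_1=N_2$ on it. Thus $g(z+ic)=g(z)$ for $z$ in an open set, and hence for all
$z$. This contradicts item~{\it 2} of Proposition~\ref{propjordan}.
\end{proof}

\begin{remark}
The derivative of $\dot W_2/(W_2-W_1)$ with respect to $y_1$ is $\Omega$, which we
now know to be real. So a M\"obius transformation takes each curve
$y\mapsto W(x+iy)$ to a straight line. In other words, these curves are round
circles in $\overline\C$.
\end{remark}

\section{The proof of Theorem~\ref{thm1}.}\label{secproof}

By Lemma~\ref{lemstandard}, it only remains to establish~(\ref{eqode}). We work on
$\C-E$. Denote by $\{W,y\}=\partial_y(\ddot W/\dot W)-\frac12(\ddot W/\dot W)^2$
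the Schwarzian derivative with respect to $y$. Taylor's formula gives the
classical expansion
\[
\Omega=\frac1{(y_1-y_2)^2}+\frac16\{W,y\}+O(|y_1-y_2|).
\]
Since $\Omega$ is real by Proposition~\ref{propzero}, so is $\{W,y\}$. Now
$\{W,y\}=\{w,y\}-2\dot w^2$, and~(\ref{eqframe}) gives
$\ddot w/\dot w=\dot\omega\tanh\omega+i\dot\vp$ and
$\dot w^2=-e^{2i\vp}\cosh^2\omega$. Taking imaginary parts,
\begin{equation}\label{eqshiffman}
\ddot\vp-\dot\omega\,\dot\vp\,\tanh\omega+2\cosh^2\omega\,\sin2\vp=0 .
\end{equation}
Let $v=g'/g$, and consider the meromorphic functions
\[
A=v'-g^2+g^{-2},\qquad B=\tfrac12\big(v^2-g^2-g^{-2}\big).
\]
From $\dot\omega+i\dot\vp=iv$ and $\ddot\omega+i\ddot\vp=-v'$ we obtain
\[
\im A=-\ddot\vp-2\cosh2\omega\,\sin2\vp,\qquad
\im B=-\dot\omega\,\dot\vp-\sinh2\omega\,\sin2\vp .
\]
Thus~(\ref{eqshiffman}) says that $\im A=\tanh\omega\,\im B$. Since
$\tanh\omega=(|g|^2-1)/(|g|^2+1)$, this is the same as
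\begin{equation}\label{eqAB}
\im(A+B)=\im(\bar g\,f),\qquad\mbox{where } f=g\,(B-A).
\end{equation}
The left side is harmonic, so applying $\partial_z\partial_{\bar z}$ gives
$\im(\overline{g'}f')=0$. The meromorphic function $f'/g'$ is then real, hence
constant, and $f=c_1g+a$ with $c_1\in\R$, $a\in\C$. Now~(\ref{eqAB}) becomes
$\im(A+B+\bar a\,g)=0$, so $A+B+\bar a\,g$ is a real constant $c_2$. Adding the
equalities
\[
B-A=c_1+a\,g^{-1},\qquad A+B=c_2-\bar a\,g
\]
and multiplying by $g^2$, we arrive at
\[
(g')^2-g^4-1=(c_1+c_2)\,g^2+a\,g-\bar a\,g^3 .
\]
This is~(\ref{eqode}), and Theorem~\ref{thm1} is proved. \hfill$\Box$

\begin{remark}\label{remshiffman}
The level curves of $\widetilde M$ have curvature $\kappa=\dot\vp/\cosh\omega$, so
the first two terms of~(\ref{eqshiffman}) add up to Shiffman's function
$\dot\kappa\cosh\omega$. The third term comes from the exponential map. Up to the
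factor $\frac16$, the left side of~(\ref{eqshiffman}) is the limit of
$\psi/(y_1-y_2)^2$ on the diagonal.
\end{remark}

\end{document}
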